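\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage{geometry}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\roo}{\varrho}

\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Narrow cones and rectifiability of $\lambda$-curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  The $\lambda$-curves of Daniilidis, Deville, and Durand-Cartagena are
  a relaxation of self-contracted curves. We prove that all bounded
  $\lambda$-curves in $\R^n$, $n \ge 3$, have finite length if and only
  if $\lambda < 1/(n-1)$. Below this value the length bound holds for
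  every norm and without continuity. At this value there is a
  continuous counterexample.
\end{abstract}

\maketitle

\section{Introduction}

A bounded gradient orbit of a convex function on $\R^n$ has finite
length. The reason is metric: the distance to any given point of the
orbit does not increase until that point is reached. Daniilidis, Ley,
and Sabourau \cite{DLS} called curves with this property
\emph{self-contracted}. A length bound for rectifiable curves of this
kind goes back to Manselli and Pucci \cite{MP}, and rectifiability
itself was proved in \cite{DLS} in the plane and in \cite{DDDL,LMV} in
all dimensions. Stepanov and Teplitskaya \cite{ST} extended it to
arbitrary norms.

To measure how stable this phenomenon is, Daniilidis, Deville, and
Durand-Cartagena \cite{DDD} allowed an error in the definition. By a
curve we mean a map $\gamma$, not necessarily continuous, from an
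interval to $\R^n$. Its length $\ell(\gamma)$ is the supremum of the
lengths of the inscribed polygonal paths. Given $0 \le \lambda < 1$, the
curve is a \emph{$\lambda$-curve} if
\begin{equation} \label{eq:def}
  \|\gamma(s)-\gamma(r)\| \le \|\gamma(t)-\gamma(r)\|
  + \lambda\|\gamma(t)-\gamma(s)\|
\end{equation}
whenever $r \le s \le t$. Thus the $0$-curves are the self-contracted
curves run backwards, while for $\lambda=1$ the condition would be the
triangle inequality.

For the Euclidean norm, it is proved in \cite{DDD} that bounded
$\lambda$-curves have finite length if $\lambda<1/n$, and that for
continuous planar curves every $\lambda<1$ will do. The same paper
contains a bounded curve of infinite length in $\R^3$ which satisfies a
weaker, infinitesimal condition, the $\lambda$-cone property, with
$\lambda=1/\sqrt5$. More recently, Durand-Cartagena and Tyson \cite{DT},
extending an argument of Zolotov \cite{Z}, proved rectifiability for
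sufficiently small $\lambda$ in a class of metric spaces which includes
the finite-dimensional normed spaces. These works leave open whether
bounded $\lambda$-curves in $\R^n$ are rectifiable when $n \ge 3$ and
$1/n \le \lambda < 1$.

We settle this problem for all $n$ and $\lambda$. In Theorem
\ref{thm:small} we show that, for any norm on $\R^n$, $n \ge 2$, every
bounded $\lambda$-curve satisfies
\begin{equation} \label{eq:main}
  \ell(\gamma) \le C(n,\lambda)\diam(\gamma) \qquad \text{if }
  \lambda < \frac{1}{n-1}.
\end{equation}
Here $\diam(\gamma)$ is the diameter of the image. In Theorem
\ref{thm:large} we construct, in Euclidean $\R^n$ with $n \ge 3$, a
continuous $\lambda$-curve $\gamma \colon [0,1] \to \R^n$ with
\begin{equation*}
  \ell(\gamma)=\infty \qquad \text{and} \qquad \lambda=\frac{1}{n-1}.
\end{equation*}
It is then also a $\lambda$-curve for every larger $\lambda$.

The proof of \eqref{eq:main} is based on the idea behind the
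nonsymmetric conical density theorem of K\"aenm\"aki and Suomala
\cite{KS}. That theorem rests on the fact, due to Erd\H{o}s and F\"uredi
\cite{EF}, that a large finite set contains three points forming an
almost straight angle. In \cite[Lemma 2.1]{KS} this is proved by
covering the space with finitely many narrow cones and observing that,
in a set without such angles, the part lying in one cone can use fewer
cones than the whole set. We run the same induction with the ratio of
length to diameter in place of cardinality. Two further ingredients are
needed: a convexity lemma, which tells us which cone to enter and
produces the number $1/(n-1)$, and a covering lemma, which adds up the
pieces. The Erd\H{o}s--F\"uredi theorem has been applied before to
snowflake embeddings by Le Donne, Rajala, and Walsberg \cite{LRW}, and
its metric form is the hypothesis used in \cite{Z,DT}. Those papers use
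the statement of the theorem, whereas we use its proof.

A simple example explains the critical value. Let $\nu$ and $e$ be
orthogonal unit vectors, thought of as vertical and horizontal, and let
$\delta>0$ be small. The staircase with alternating steps
$(1+\delta)\nu$ and $e-\delta\nu$ is a $\delta$-curve, and its vertical
steps add up to more than the height it gains. To replace a vertical
segment by such staircases, and then iterate, we have to cancel the
horizontal drift. The most economical way is to let $e$ run through the
$n$ vertices of a regular simplex in $\nu^\perp$, and these have mutual
inner products $-1/(n-1)$. To reach this value exactly, we shall also
tilt the vertical direction as the construction proceeds.

Our results also give a counterpart of the Erd\H{o}s--F\"uredi theorem
for ordered sets, see Theorem \ref{thm:angle}. For instance, a polygonal
path in $\R^3$ which is long enough compared with its diameter has three
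vertices, taken in order, which form an angle less than $\pi/3+\eps$ at
the middle one, and $\pi/3$ is best possible.

\section{Curves with small $\lambda$}

In this section $\|\cdot\|$ is an arbitrary norm on $\R^n$, $n \ge 2$,
and $0 \le \lambda < 1$. Lengths, distances, diameters, and the closed
balls $B(x,r)$ refer to this norm. The Euclidean norm and inner product
are denoted by $|x|$ and $x \cdot y$. By John's theorem \cite{J}, we may
assume after a linear change of coordinates that
\begin{equation} \label{eq:john}
  |x| \le \|x\| \le \sqrt{n}\,|x| \qquad \text{for all } x \in \R^n.
\end{equation}
By comparing volumes, a subset of a ball of radius $R$ can be covered by
at most $(1+2R/r)^n$ balls of radius $r$ with centers in that subset.

A \emph{chain} is a finite set $A \subset \R^n$ with a linear order
$\prec$ such that
\begin{equation} \label{eq:chain}
  \|y-x\| \le \|z-x\| + \lambda\|z-y\| \qquad \text{whenever }
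  x \preceq y \preceq z.
\end{equation}
The vectors $y-x$ with $x \prec y$ are the \emph{chords} of $A$, and
$\ell(A)$ is the sum of the distances between consecutive points. Every
$A' \subset A$ is a chain, and $\ell(A') \le \ell(A)$. We begin by
showing that the order of a chain is, up to a constant, the shortest way
to connect its points. Put $K=4/(1-\lambda)$.

\begin{lemma} \label{lem:graph}
  Let $A$ be a chain.
  \begin{enumerate}
    \item If $x \preceq y \preceq y' \preceq z$, then
      $\|y'-y\| \le K\|z-x\|$.
    \item If a connected graph with vertex set $A$ has total edge length
      $L$, then $\ell(A) \le KL$.
    \item If $A=A_1 \cup \cdots \cup A_k$, then
      $\ell(A) \le K\sum_{i=1}^k \bigl( \ell(A_i)+\diam A \bigr)$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Inserting $\|z-y\| \le \|z-x\|+\|y-x\|$ into \eqref{eq:chain} gives
  $\|y-x\| \le \tfrac{K}{2}\|z-x\|$. The same holds for $y'$, and (1)
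  follows.

  Let $r>0$ and suppose that exactly $p$ of the steps between
  consecutive points of $A$ are longer than $Kr$. These steps cut $A$
  into $p+1$ blocks. By (1), points in different blocks are at distance
  greater than $r$. A connected graph on $A$ therefore has at least $p$
  edges longer than $r$. Integrating over $r$, we get $\ell(A)/K \le L$.

  For (3), join the points of each $A_i$ in order, link these paths by
  at most $k-1$ further edges, and apply (2).
\end{proof}

The next lemma bounds the length of a chain which is under control away
from a short subchain.

\begin{lemma} \label{lem:cover}
  Let $A$ be a chain and let $G \subset A$ contain the first and the
  last point of $A$. Suppose that $0<c \le 1$, $M \ge 1$, and
  \begin{equation*}
    \ell\bigl( A \cap B(y,r) \bigr) \le Mr
  \end{equation*}
  whenever $y \in A$ and $0<r \le c\dist(y,G)$. Then
  $\ell(A) \le C_1M\ell(G)$, where $C_1=C_1(n,\lambda,c)$.
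\end{lemma}

\begin{proof}
  Let $g \prec g'$ be consecutive points of $G$, let $L=\|g'-g\|$, and
  let $A'=\{ y \in A : g \prec y \prec g' \}$. It suffices to show that
  $\ell(A' \cup \{g,g'\}) \le C_1ML$.

  For $y \in A'$ put $d(y)=\min\{ \|y-g\|,\|y-g'\| \}$. Since no point of
  $G$ lies strictly between $g$ and $g'$ in the order, Lemma
  \ref{lem:graph}(1) gives
  \begin{equation*}
    0<d(y) \le KL \qquad \text{and} \qquad \dist(y,G) \ge d(y)/K.
  \end{equation*}
  For $k \ge 0$ let $r_k=2^{-k}KL$ and
  $A_k=\{ y \in A' : r_k/2<d(y) \le r_k \}$. We cover $A_k$ by at most
  $Q=2(1+4K/c)^n$ balls of radius $cr_k/(2K)$ with centers in $A_k$. The
  hypothesis applies to each of these balls, so the points of $A'$ in it
  are joined by a path of length at most $Mr_k$. We also join its center
  to $g$ or $g'$ by an edge of length at most $r_k$. Together with the
  edge from $g$ to $g'$, this gives a connected graph on
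  $A' \cup \{g,g'\}$ of length at most
  \begin{equation*}
    L+\sum_{k=0}^\infty Q(M+1)r_k \le (1+4QK)ML.
  \end{equation*}
  The claim now follows from Lemma \ref{lem:graph}(2).
\end{proof}

\begin{lemma} \label{lem:convex}
  Let $W \subset \R^n$ be finite and nonempty, and let $\theta$ be the
  least Euclidean norm of a convex combination of at most $n$ points of
  $W$. Then there is $g \in \R^n$ with $|g|=1$ such that
  $|g \cdot u| \ge \theta$ for all $u \in W$.
\end{lemma}

\begin{remark}
  The inner products $g \cdot u$ may have both signs. This is what allows
  $n$ points in place of the $n+1$ in Carath\'eodory's theorem. The lemma
  is a quantitative relative of the theorems of Fenchel and of Hanner
  and R{\aa}dstr\"om on convex hulls of connected sets, see \cite{HR}.
\end{remark}

\begin{proof}[Proof of Lemma \ref{lem:convex}]
  We may assume that $\theta>0$. Let $z$ be a minimizing combination,
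  written with as few points $u_1,\ldots,u_k \in W$ as possible. These
  points are affinely independent and have positive weights, so the
  minimality of $|z|$ implies $u_i \cdot z=\theta^2$ for all $i$. We claim
  that $g=z/\theta$ works. Suppose on the contrary that
  $|u \cdot z|<\theta^2$ for some $u \in W$.

  If $k<n$, then for small $t>0$ the point $z+t(u-z)$ is a convex
  combination of at most $n$ points and has norm less than $\theta$,
  which is impossible. If $k=n$, then $u,u_1,\ldots,u_n$ span an
  $n$-dimensional simplex
  \begin{equation*}
    S \subset \{ x : -\theta^2 < x \cdot z \le \theta^2 \},
  \end{equation*}
  and $z$ is in the relative interior of the facet lying in
  $\{ x : x \cdot z=\theta^2 \}$. Hence the least $t$ with $tz \in S$
  satisfies $-1<t<1$. For this $t$, the point $tz$ belongs to a facet of
  $S$. It is thus a convex combination of $n$ points of $W$, and
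  $|tz|<\theta$, again a contradiction.
\end{proof}

\begin{theorem} \label{thm:small}
  Suppose $n \ge 2$ and $0 \le \lambda < 1/(n-1)$. Then there is a
  constant $C=C(n,\lambda)$ such that, for any norm on $\R^n$, every
  bounded $\lambda$-curve satisfies $\ell(\gamma) \le C\diam(\gamma)$.
\end{theorem}

\begin{proof}
  If $\gamma(r)=\gamma(t)$, then \eqref{eq:def} shows that $\gamma$ is
  constant between $r$ and $t$. Hence the vertices of an inscribed
  polygonal path form a chain once consecutive repetitions are deleted.
  It is therefore enough to prove $\ell(A) \le C\diam A$ for all chains.

  Let $\kappa=1-\lambda(n-1)>0$, $\eps=\kappa/(5n^2)$, and
  $c=\min\{ \eps,1/(2K) \}$. Choose a set $U$ of at most $(1+2/\eps)^n$
  vectors with $\|u\|=1$ such that the cones
  \begin{equation*}
    X_u=\bigl\{ v \ne 0 : \bigl\| v/\|v\|-u \bigr\| \le \eps \bigr\},
    \qquad u \in U,
  \end{equation*}
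  cover $\R^n \setminus \{0\}$. We say that $W \subset U$ \emph{carries} a
  chain if all of its chords lie in $\bigcup_{u \in W}X_u$. We shall find,
  by induction on $k$, constants $M_k=M_k(n,\lambda) \ge 1$ such that
  \begin{equation} \label{eq:induction}
    \ell(A) \le M_k\diam A
  \end{equation}
  whenever $A$ is carried by a set of $k$ elements. The case $k=\card U$
  is the theorem. If $k=0$, then $A$ has at most one point and we take
  $M_0=1$.

  Let $A$ be carried by $W$, where $\card W=k \ge 1$, and let $\theta$
  and $g$ be as in Lemma \ref{lem:convex}. Assume first that
  $\theta \ge 2\eps$. By \eqref{eq:john}, every chord $v$ then satisfies
  $|g \cdot v| \ge \eps\|v\|$. The path which visits the points $x \in A$
  in increasing order of $g \cdot x$ has length at most
  $\eps^{-1}\diam A$. Lemma \ref{lem:graph}(2) gives
  $\ell(A) \le K\eps^{-1}\diam A$.

  Assume from now on that $\theta<2\eps$. Then there are
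  $u_1,\ldots,u_m \in W$, $m \le n$, and weights
  $a_1 \ge \cdots \ge a_m>0$ with sum $1$ such that
  $\|\sum_i a_iu_i\| \le 2\sqrt{n}\,\eps$. For every linear functional $f$
  of norm one,
  \begin{equation} \label{eq:opposite}
    f(u_1) \ge 1-3\eps \quad \text{implies} \quad
    f(u_j)<-\lambda-\eps \text{ for some } j \in \{2,\ldots,m\}.
  \end{equation}
  Indeed, otherwise we would have, as $a_1 \ge 1/n$,
  \begin{equation*}
    f\Bigl( \sum_{i=1}^m a_iu_i \Bigr)
    \ge a_1\bigl( 1-3\eps-(n-1)(\lambda+\eps) \bigr)
    = a_1\bigl( \kappa-(n+2)\eps \bigr) \ge 4n\eps > 2\sqrt{n}\,\eps.
  \end{equation*}

  The main step is to show that a cone is lost inside each translate of
  $X_{u_1}$. More precisely, we claim that if $x \prec y$,
  $y-x \in X_{u_1}$, and $0<r \le c\|y-x\|$, then
  \begin{equation} \label{eq:local}
    \ell\bigl( A \cap B(y,r) \bigr) \le 4KnM_{k-1}r.
  \end{equation}
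  Let $z \in A \cap B(y,r)$. We have $x \prec z$, since $z \preceq x$
  would give $\|y-x\| \le Kr \le \|y-x\|/2$ by Lemma \ref{lem:graph}(1).
  Choose a functional $f_z$ of norm one with $f_z(z-x)=\|z-x\|$. Then
  \begin{equation*}
    f_z(y-x) \ge \|z-x\|-r \ge (1-2\eps)\|y-x\|,
  \end{equation*}
  and so $f_z(u_1) \ge 1-3\eps$. By \eqref{eq:opposite}, the sets
  \begin{equation*}
    A_j=\{ z \in A \cap B(y,r) : f_z(u_j)<-\lambda-\eps \},
    \qquad j=2,\ldots,m,
  \end{equation*}
  cover $A \cap B(y,r)$. If $w \prec z$ are points of $A_j$, then
  \eqref{eq:chain}, applied to $x \prec w \prec z$, yields
  \begin{equation*}
    f_z(z-w) \ge \|z-x\|-\|w-x\| \ge -\lambda\|z-w\|.
  \end{equation*}
  On the other hand, $f_z(v)<-\lambda\|v\|$ for all $v \in X_{u_j}$. Thus
  $z-w \notin X_{u_j}$, and $A_j$ is carried by $W \setminus \{u_j\}$. By
  the induction hypothesis $\ell(A_j) \le 2M_{k-1}r$, and
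  \eqref{eq:local} follows from Lemma \ref{lem:graph}(3).

  It remains to choose a subchain for Lemma \ref{lem:cover}. For
  $y \in A$ let
  \begin{equation*}
    \roo(y)=\max\{ \|y-x\| : x \prec y \text{ and } y-x \in X_{u_1} \},
  \end{equation*}
  with $\roo(y)=0$ if there is no such $x$. Go through the points of $A$
  in nondecreasing order of $\roo$, and select $y$ if its distance to
  each previously selected point is greater than $\roo(y)$. The set $G_0$
  of selected points satisfies
  \begin{equation} \label{eq:near}
    \dist(y,G_0) \le \roo(y) \qquad \text{for all } y \in A.
  \end{equation}
  Moreover, $\|y-x\|>\max\{\roo(x),\roo(y)\}$ for distinct
  $x,y \in G_0$. Hence $G_0$ has no chord in $X_{u_1}$ and is carried by
  $W \setminus \{u_1\}$. Adding the first and the last point of $A$ to
  $G_0$, we obtain a set $G$ with
  \begin{equation*}
    \ell(G) \le (M_{k-1}+2)\diam A \le 3M_{k-1}\diam A.
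  \end{equation*}
  By \eqref{eq:local} and \eqref{eq:near}, Lemma \ref{lem:cover} applies
  with $M=4KnM_{k-1}$. Consequently \eqref{eq:induction} holds in both
  cases with $M_k=K\eps^{-1}+12C_1KnM_{k-1}^2$.
\end{proof}

\begin{remark}
  Taking $\lambda=0$ gives a short proof of the theorem of Stepanov and
  Teplitskaya \cite{ST}. Taking $n=2$ shows that in a normed plane all
  bounded $\lambda$-curves with $\lambda<1$ are rectifiable. Our constant
  is doubly exponential in the number of cones, and for Euclidean
  self-contracted curves it is much worse than those of \cite{MP,DDDL}.
\end{remark}

\section{Curves with large $\lambda$}

In this section the norm is Euclidean, $n \ge 3$, and $\lambda=1/(n-1)$.
The curve will be a limit of polygons obtained by repeatedly replacing
segments with fine periodic patterns, as in the lamination constructions
of convex integration. We first describe one such replacement, then the
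directions to be used, and finally the iteration.

A \emph{polygon} is a continuous injective map
$\gamma \colon [0,1] \to \R^n$ consisting of finitely many affine pieces.
Such a map is bi-Lipschitz. For $s<t$ we write
\begin{equation*}
  d_\gamma(s,t)=\frac{\gamma(t)-\gamma(s)}{|\gamma(t)-\gamma(s)|}
  \in S^{n-1},
\end{equation*}
and we call $\gamma$ \emph{good} if
\begin{equation} \label{eq:good}
  \inf_{r<s<t} d_\gamma(r,s) \cdot d_\gamma(s,t) > -\lambda.
\end{equation}
An interval $J=[a,b] \subset (0,1)$, $a<b$, is \emph{straight} if
$\gamma$ is affine on an open interval containing $J$. Its
\emph{increment} is $\gamma(b)-\gamma(a)$, and its \emph{direction} is
$d_\gamma(a,b)$. The directions visible from $J$ form the compact set
\begin{equation*}
  V(\gamma,J)=\overline{\{ d_\gamma(s,t) : s<t, \text{ and } s \in J
  \text{ or } t \in J \}}.
\end{equation*}
Two sets $X,Y \subset S^{n-1}$ are \emph{compatible} if
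$u \cdot v>-\lambda$ for all $u \in X$ and $v \in Y$. For nonzero vectors
$w_1,\ldots,w_k$, let $\Sigma(w_1,\ldots,w_k)$ be the compact set of unit
vectors in the convex cone that they generate.

Suppose that $J$ is straight and has increment $w_1+\cdots+w_k$. For
$m \in \N$, define $\gamma_m$ to be equal to $\gamma$ outside $J$. Divide
$J$ into $mk$ equal intervals and let $\gamma_m$ be affine on these, with
increments $w_1/m,\ldots,w_k/m$ repeated $m$ times. We call this a
\emph{replacement} with pattern $w_1,\ldots,w_k$. Note that
$\sup|\gamma_m-\gamma|=O(1/m)$.

\begin{lemma} \label{lem:replace}
  Let $\gamma$ be a good polygon which is affine on an open interval
  $I \supset J$. Suppose that $\Sigma=\Sigma(w_1,\ldots,w_k)$ is
  compatible with itself and with $V(\gamma,J)$, and let
  $O \subset S^{n-1}$ be an open set containing $V(\gamma,J)$. Then the
  following hold for all large $m$.
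  \begin{enumerate}
    \item The map $\gamma_m$ is a good polygon.
    \item If $s<t$ are both in $I$, then $d_{\gamma_m}(s,t) \in \Sigma$.
    \item The directions $d_{\gamma_m}(s,t)$, where one of $s$ and $t$ is
      in $J$ and the other is not in $I$, lie in a compact subset of $O$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  For $s<t$ in $I$, the vector $\gamma_m(t)-\gamma_m(s)$ is a nontrivial
  combination of the $w_i$ with nonnegative coefficients. It is nonzero
  because $\Sigma$ contains no antipodal points. This gives (2). In (3),
  the parameters are at least a fixed distance apart, so the claim
  follows from uniform convergence.

  To prove (1), call a pair $s<t$ \emph{short} if $t-s \le m^{-1/2}$ and
  $[s,t]$ meets $J$, and \emph{long} otherwise. For large $m$, short pairs
  lie in $I$. For a long pair, either both points are unchanged or
  $t-s>m^{-1/2}$. Since $\gamma$ is bi-Lipschitz, we then have
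  $\gamma_m(s) \ne \gamma_m(t)$ and
  \begin{equation} \label{eq:long}
    d_{\gamma_m}(s,t)=d_\gamma(s,t)+O(m^{-1/2})
  \end{equation}
  uniformly. In particular, $\gamma_m$ is injective.

  Let $r<s<t$. If both $(r,s)$ and $(s,t)$ are long, we use
  \eqref{eq:good} and \eqref{eq:long}. If both are short, both directions
  lie in $\Sigma$. If exactly one is short, its direction lies in $\Sigma$
  and $\dist(s,J) \le m^{-1/2}$. The direction of the long pair is then
  within $O(m^{-1/2})$ of $V(\gamma,J)$. Indeed, by \eqref{eq:long} it is
  enough to check this for $\gamma$. If the pair lies in $I$, its
  direction is that of $J$. Otherwise its parameters are at least a fixed
  distance apart, and we may move $s$ into $J$ with an error
  $O(m^{-1/2})$. As $\Sigma$ and $V(\gamma,J)$ are compact, in all three
  cases $d_{\gamma_m}(r,s) \cdot d_{\gamma_m}(s,t)$ exceeds $-\lambda$ by
  a fixed positive amount when $m$ is large.
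\end{proof}

\begin{remark} \label{rem:persist}
  Let $J$ and $J'$ be disjoint straight intervals, and let
  $V(\gamma,J')$ be contained in an open set $O'$. Suppose that a polygon
  $\tilde\gamma$ agrees with $\gamma$ outside $J$. Then $J'$ is straight
  for $\tilde\gamma$ and has the same increment. If $\tilde\gamma$ is
  uniformly close enough to $\gamma$, then also
  $V(\tilde\gamma,J') \subset O'$, because $\dist(J,J')>0$. We may thus
  treat finitely many disjoint intervals one after another without
  losing inclusions of this kind.
\end{remark}

A \emph{frame} is a tuple $F=(\nu,e_1,\ldots,e_n)$ of unit vectors with
$\nu \cdot e_i=0$ and $e_i \cdot e_j=-\lambda$ for $i \ne j$. In other
words, the $e_i$ are the vertices of a regular simplex in $\nu^\perp$
centered at the origin. We define
\begin{align*}
  \Omega(F) &= \{ u \in S^{n-1} : u \cdot \nu>0 \text{ and }
    u \cdot e_j>-\lambda \text{ for all } j \}, \\
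  \Gamma(F) &= \Sigma(\nu+e_1,\ldots,\nu+e_n).
\end{align*}
Given $F$ and $\delta>0$, we put $\sigma=10\delta/\lambda$ and
\begin{gather*}
  \Omega_\delta = \{ u \in S^{n-1} : u \cdot \nu>2\delta \text{ and }
    u \cdot e_j>-\lambda+2\delta\,u \cdot \nu+4\delta^2
    \text{ for all } j \}, \\
  S_i=\Sigma(\nu,e_i-\delta\nu), \qquad
  S_i^+=\Sigma(\nu,e_i+\sigma\nu).
\end{gather*}
The open sets $\Omega_\delta$ increase to $\Omega(F)$ as
$\delta \downarrow 0$. The arc $S_i$ runs from $\nu$ to a point slightly
below the equator $\nu^\perp$. To bring it back above the equator, we use
the tilted frame $F_i=(\nu',e_1',\ldots,e_n')$. This is the image of $F$
under the rotation which fixes the orthogonal complement of
$\{\nu,e_i\}$ and satisfies
\begin{equation*}
  \nu'=\cos(2\delta)\nu+\sin(2\delta)e_i, \qquad
  e_i'=\cos(2\delta)e_i-\sin(2\delta)\nu.
\end{equation*}

\begin{lemma} \label{lem:frame}
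  If $\delta>0$ is small enough, then the following hold for all $i$.
  \begin{enumerate}
    \item $\Gamma(F) \cup S_i^+ \subset \Omega_\delta$.
    \item Each of the sets $\Gamma(F)$ and $S_i$ is compatible with itself
      and with $\Omega_\delta$.
    \item $\Omega_\delta \cup S_i \subset \Omega(F_i)$ and
      $\nu \in \Gamma(F_i)$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  (1) A point of $\Gamma(F)$ has the form $(\nu+w)/|\nu+w|$, where $w$ is
  a convex combination of $e_1,\ldots,e_n$. Here
  $w \cdot e_j \ge -\lambda$, and $|\nu+w|>1$ unless $w=0$. Thus
  $\Gamma(F)$ is a compact subset of $\Omega(F)$, and it lies in
  $\Omega_\delta$ for small $\delta$. Now let $u \in S_i^+$ and
  $p=u \cdot \nu$. If $\sigma \le 3/4$, then
  $p \ge \sigma/\sqrt{1+\sigma^2} \ge 8\delta/\lambda>2\delta$, and
  \begin{equation*}
    u \cdot e_j \ge -\lambda\sqrt{1-p^2} \ge -\lambda+\lambda p^2/2
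    \ge -\lambda+4\delta p > -\lambda+2\delta p+4\delta^2.
  \end{equation*}

  (2) Let $u \in \Omega_\delta$. With $w$ as above and $h \ge -\delta$, we
  have
  \begin{equation*}
    u \cdot (\nu+w)>-\lambda \qquad \text{and} \qquad
    u \cdot (e_i+h\nu) \ge u \cdot e_i-\delta\,u \cdot \nu>-\lambda.
  \end{equation*}
  The vectors $\nu+w$ and $e_i+h\nu$ have length at least one, so these
  inequalities persist when they are normalized. Hence $\Omega_\delta$ is
  compatible with $\Gamma(F)$ and $S_i$. By (1), $\Gamma(F)$ is then
  compatible with itself. The arc $S_i$ has length at most
  $\pi/2+\delta$, so the inner products within it are at least
  $-\delta>-\lambda$.

  (3) We have $|\nu'-\nu| \le 2\delta$ and
  \begin{equation*}
    e_j'=e_j+(e_j \cdot e_i)\bigl( (\cos(2\delta)-1)e_i
    -\sin(2\delta)\nu \bigr).
  \end{equation*}
  For $u \in \Omega_\delta$ this gives $u \cdot \nu'>0$ and
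  $u \cdot e_j' \ge u \cdot e_j-2\delta^2-2\delta\,u \cdot \nu>-\lambda$.
  A point $u \in S_i$ can be written as
  $u=(\cos\beta)e_i'+(\sin\beta)\nu'$ with
  $\delta \le \beta \le \pi/2+2\delta$. Therefore $u \cdot \nu'>0$,
  $u \cdot e_i' \ge -2\delta>-\lambda$, and
  $u \cdot e_j'=-\lambda\cos\beta>-\lambda$ for $j \ne i$. Finally,
  $\Gamma(F_i)$ contains a spherical cap centered at $\nu'$ whose radius
  depends only on $n$. It thus contains $\nu$ when $\delta$ is small.
\end{proof}

We say that a pair $(J,F)$ is \emph{live} for a polygon $\gamma$ if $J$
is straight, its direction lies in $\Gamma(F)$, and
$V(\gamma,J) \subset \Omega(F)$. The \emph{height} of the pair is the
inner product of the increment of $J$ with the vector $\nu$ of $F$. It is
positive and at most the length of $\gamma(J)$. In the next lemma, the
admissible size of $\delta$ depends on $V(\gamma,J)$ and may be very
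small. The essential point is that the gain in height does not depend on
it.

\begin{lemma} \label{lem:growth}
  Let $\gamma$ be a good polygon, let $(J,F)$ be a live pair of height
  $H$, and let $\eta>0$. Then there is a good polygon $\tilde\gamma$ which
  agrees with $\gamma$ outside $J$, satisfies
  $\sup|\tilde\gamma-\gamma|<\eta$, and has finitely many live pairs whose
  intervals are disjoint subsets of $J$ and whose heights add up to at
  least $(1+\lambda/30)H$.
\end{lemma}

\begin{proof}
  Fix $\delta>0$ so small that Lemma \ref{lem:frame} holds,
  $V(\gamma,J) \subset \Omega_\delta$, $\sigma+\delta<1/2$, and
  \begin{equation} \label{eq:cos}
    (1+\lambda/21)\cos(2\delta)>1+\lambda/30.
  \end{equation}
  Until the end of the proof, heights are measured with the vector $\nu$
  of $F$. We call a straight interval \emph{active} if its direction lies
  in $\Gamma(F)$ and its visible directions lie in $\Omega_\delta$. Thus
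  $J$ is active.

  We shall make finitely many replacements, one at a time. Each time we
  take $m$ so large that Lemma \ref{lem:replace} applies with
  $O=\Omega_\delta$, that the inclusions already obtained for the other
  intervals persist by Remark \ref{rem:persist}, and that the polygon
  stays within distance less than $\eta$ of $\gamma$. Whenever new
  intervals are produced, we shrink each of them slightly at both ends,
  so that they are straight and disjoint. This does not enlarge the sets
  of visible directions, and the loss in height can be made as small as
  we wish. We leave this loss out of the formulas for the moment.

  One round of the construction treats an active interval of height $h$
  in two steps. First we write its increment as $\sum_i c_i(\nu+e_i)$,
  where $c_i \ge 0$ and $\sum_i c_i=h$, and use the nonzero terms as a
  pattern. This is allowed by Lemma \ref{lem:frame}(2). By Lemma
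  \ref{lem:replace}(2)--(3) and Lemma \ref{lem:frame}(1), the intervals of
  the new edges are active. Their total height is $h$.

  Secondly, we take each of these intervals $J'$ in turn. Its increment
  has the form $c(\nu+e_i)$, and we use the pattern
  \begin{equation*}
    w_1=c(1+\delta)\nu, \qquad w_2=c(e_i-\delta\nu).
  \end{equation*}
  Now $\Sigma(w_1,w_2)=S_i$, so this is again allowed by Lemma
  \ref{lem:frame}(2). Put $\roo=c/m$. The resulting staircase has $m$
  vertical edges of length $(1+\delta)\roo$. We divide each of them into
  two \emph{end parts} of length $(\sigma+\delta)\roo$ and a \emph{middle
  part} of length $(1-2\sigma-\delta)\roo$, and we use the same names for
  their parameter intervals.

  By Lemma \ref{lem:replace}(2)--(3), the directions visible from an end
  part lie in $\Omega_\delta \cup S_i$. By Lemma \ref{lem:frame}(3), each
  end part forms a live pair with the frame $F_i$. We set the end parts
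  aside.

  We claim that the middle parts are active. Let $I \supset J'$ be the
  open interval used in Lemma \ref{lem:replace}. By part (3) of that
  lemma, we only need to consider pairs $s<t$ in $I$ with $s$ or $t$ in a
  middle part. Let $\psi(x)=x \cdot (\nu-\sigma e_i)$. Along the polygon,
  $\psi$ increases by $(1+\delta)\roo$ on each vertical edge and decreases
  by $(\sigma+\delta)\roo$ on each of the other edges of the staircase.
  It increases on both components of $I \setminus J'$, where the polygon
  moves in the direction of $\nu+e_i$. If we start in a middle part and
  move forward, then $\psi$ gains at least $(\sigma+\delta)\roo$ before
  the first decrease, and more than this between any two decreases.
  Hence it never falls below its initial value. In the same way, it never
  rises above its initial value when we move backward. The direction of
  the pair $(s,t)$ thus lies in
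  \begin{equation*}
    S_i \cap \{ \psi \ge 0 \}=S_i^+ \subset \Omega_\delta,
  \end{equation*}
  and the claim follows, since $\nu \in \Gamma(F)$.

  A round therefore turns active intervals of total height $h$ into end
  parts of total height $2(\sigma+\delta)h$ and active middle parts of
  total height $(1-2\sigma-\delta)h$. We start from $J$ and apply each new
  round to all the middle parts of the previous one. After $k$ rounds,
  the end parts have total height
  \begin{equation*}
    2(\sigma+\delta)H\sum_{j=0}^{k-1}(1-2\sigma-\delta)^j.
  \end{equation*}
  As $k \to \infty$, this tends to
  \begin{equation*}
    \frac{2\sigma+2\delta}{2\sigma+\delta}\,H
    =\Bigl( 1+\frac{\lambda}{20+\lambda} \Bigr)H>(1+\lambda/21)H.
  \end{equation*}
  We first fix a large $k$, and then make the relative losses from
  shrinking so small that the actual total is still greater than
  $(1+\lambda/21)H$. Measuring the height of each end part in its own
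  frame $F_i$ multiplies it by $\cos(2\delta)$. In view of
  \eqref{eq:cos}, this proves the lemma.
\end{proof}

\begin{theorem} \label{thm:large}
  Suppose $n \ge 3$ and $\lambda=1/(n-1)$. Then there is a continuous
  curve $\gamma \colon [0,1] \to \R^n$ of infinite length such that
  \begin{equation} \label{eq:angle}
    \bigl( \gamma(s)-\gamma(r) \bigr) \cdot
    \bigl( \gamma(t)-\gamma(s) \bigr)
    \ge -\lambda|\gamma(s)-\gamma(r)|\,|\gamma(t)-\gamma(s)|
  \end{equation}
  whenever $r \le s \le t$. In particular, both $\gamma$ and its reversal
  are $\lambda$-curves.
\end{theorem}

\begin{proof}
  Fix a frame $F$ and let $\gamma^{(0)}(t)=3t\nu$. This polygon is good,
  and $([\tfrac13,\tfrac23],F)$ is a live pair of height $1$. Suppose that
  $\gamma^{(k)}$ is a good polygon with finitely many live pairs, on
  disjoint intervals, of total height at least $(1+\lambda/30)^k$. We
  apply Lemma \ref{lem:growth} to these pairs one after another, using
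  Remark \ref{rem:persist}. This gives a polygon $\gamma^{(k+1)}$ with the
  same properties for $k+1$, as close to $\gamma^{(k)}$ as we wish. In
  particular,
  \begin{equation} \label{eq:lengths}
    \ell(\gamma^{(k)}) \ge (1+\lambda/30)^k \qquad \text{for all } k.
  \end{equation}

  Let $p_k$ be the number of affine pieces of $\gamma^{(k)}$. We require
  that
  \begin{equation*}
    \sup|\gamma^{(k+1)}-\gamma^{(k)}| \le
    \frac{2^{-k-2}}{\max\{p_0,\ldots,p_k\}}.
  \end{equation*}
  The polygons then converge uniformly to a continuous curve $\gamma$, and
  $\sup|\gamma-\gamma^{(k)}| \le 1/(2p_k)$. Evaluating $\gamma$ at the
  parameters of the vertices of $\gamma^{(k)}$, we see that
  $\ell(\gamma) \ge \ell(\gamma^{(k)})-1$. Hence $\ell(\gamma)=\infty$.

  Every good polygon satisfies \eqref{eq:angle}, and so does the limit. If
  $\gamma(s) \ne \gamma(r)$, then \eqref{eq:angle} gives
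  \begin{equation} \label{eq:implies}
  \begin{split}
    |\gamma(t)-\gamma(r)| &\ge \bigl( \gamma(t)-\gamma(r) \bigr) \cdot
    \frac{\gamma(s)-\gamma(r)}{|\gamma(s)-\gamma(r)|} \\
    &\ge |\gamma(s)-\gamma(r)|-\lambda|\gamma(t)-\gamma(s)|,
  \end{split}
  \end{equation}
  which is \eqref{eq:def}. If $\gamma(s)=\gamma(r)$, then \eqref{eq:def}
  is trivial. Since \eqref{eq:angle} is invariant under reversal of the
  parameter, the proof is complete.
\end{proof}

\begin{remark}
  By Theorem \ref{thm:large}, the range of $\lambda$ in Theorem
  \ref{thm:small} is exact for the Euclidean norm. We do not know the
  exact range for other individual norms when $n \ge 3$. Nor do our
  results determine the range for the weaker $\lambda$-cone property of
  \cite{DDD}.
\end{remark}

\section{Paths with large angles}

We close by stating the two theorems in terms of angles. The
Erd\H{o}s--F\"uredi theorem finds a large angle in a set with many
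points. The following result finds a small angle in a path with large
length. Unlike in their theorem, the limiting angle depends on the
dimension.

\begin{theorem} \label{thm:angle}
  Suppose $n \ge 3$, and let $\alpha_n=\arccos\bigl( 1/(n-1) \bigr)$. For
  each $\alpha>\alpha_n$ there is a constant $C=C(n,\alpha)$ with the
  following property. If $x_0,\ldots,x_m \in \R^n$ are distinct and
  \begin{equation*}
    \sum_{i=1}^m |x_i-x_{i-1}|>C\diam\{x_0,\ldots,x_m\},
  \end{equation*}
  then there are $i<j<k$ such that the angle between $x_i-x_j$ and
  $x_k-x_j$ is less than $\alpha$. For $\alpha=\alpha_n$ there is no such
  constant.
\end{theorem}

\begin{proof}
  We may assume that $\alpha \le \pi/2$. Put
  $\lambda=\cos\alpha<1/(n-1)$. If all the angles in question are at
  least $\alpha$, then the sequence satisfies \eqref{eq:angle} with this
  $\lambda$. By \eqref{eq:implies}, it defines a piecewise constant
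  $\lambda$-curve, and Theorem \ref{thm:small} bounds its length.

  For the last claim, take the vertices of the polygons $\gamma^{(k)}$ in
  the proof of Theorem \ref{thm:large}. Their diameters are bounded,
  their lengths tend to infinity by \eqref{eq:lengths}, and all the
  angles in question are greater than $\alpha_n$ by \eqref{eq:good}.
\end{proof}

\end{document}
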